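\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Area}{\mathrm{Area}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{Sharp entropy stability for products of negatively curved symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g_0)$ be a closed $n$-manifold covered by a product of $k\ge2$ negatively curved symmetric spaces of dimensions $n_j\ge3$, with its metric of minimal entropy. Jang showed that every entropy-minimizing sequence $(M,g_i)$ converges to $(M,g_0)$ in the measured Gromov-Hausdorff topology once suitable sets $Z_i$ of vanishing volume are removed. His theorem gives no bound on the area of $\partial Z_i$.

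We find the optimal bound. Accuracy $\varepsilon$ can always be reached with boundary area at most $C/\varepsilon$, and some sequences require at least $c/\varepsilon$. Thus the area can be made to diverge as slowly as we like, but cannot in general be kept bounded. The lower bound holds on every closed locally symmetric manifold of noncompact type and higher rank.

We also classify the limits when nothing is removed. Entropy-minimizing sequences are precompact in the Gromov-Prokhorov topology, and their limits are exactly the distances on $M$ that lie between those of $g_0$ and of the Finsler metric $\sum_j\sqrt{n_j/n}\,|v_j|$.
\end{abstract}

\maketitle

\section{Introduction}

The volume entropy of a closed Riemannian manifold $(M,g)$ is the growth rate
\[
h(g):=\lim_{R\to\infty}\frac1R\log\Vol(B(o,R),g)
\]
of balls in its universal cover. G.~Besson, G.~Courtois, and S.~Gallot \cite{BCG95,BCG96} proved that, in dimension at least $3$, a negatively curved locally symmetric metric is the unique minimizer of $h$ among metrics of the same volume (see \cite{Ruan} for the Cayley hyperbolic plane). C.~Connell and B.~Farb extended this to products.

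\begin{thm}[\textbf{Rigidity for products} \cite{CF}]\label{thm:CF}
Let $(M,g_0)$ be a closed $n$-manifold whose universal cover is a product $X=X_1\times\cdots\times X_k$ of negatively curved symmetric spaces of dimensions $n_j\ge3$ and entropies $h_j$. Assume that the factors are scaled so that $h_j/\sqrt{n_j}$ does not depend on $j$. If $\Vol(M,g)=\Vol(M,g_0)$, then $h(g)\ge h(g_0)$, with equality only if $g$ is isometric to $g_0$.
\end{thm}

This paper is about the stability of Theorem \ref{thm:CF}. We call a sequence of Riemannian metrics $g_i$ on $M$ \emph{entropy-minimizing} if $\Vol(M,g_i)=\Vol(M,g_0)$ and $h(g_i)\to h(g_0)$. We write $\Area$ for $(n-1)$-volume. For $Z\subset M$, the space $(M\setminus Z,g)$ carries the Riemannian measure and the intrinsic distance, defined by curves that stay in $M\setminus Z$. The closest earlier results are the following two theorems of A.~Song and H.~C.~Jang, stated there for oriented $M$.

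\begin{thm}[\textbf{Stability in rank one} \cite{Song}]\label{thm:Song}
Let $k=1$ and let $\{g_i\}$ be entropy-minimizing. There are smooth subsets $Z_i$ with $\Vol(Z_i,g_i)\to0$ and $\Area(\partial Z_i,g_i)\to0$ such that $(M\setminus Z_i,g_i)\to(M,g_0)$ in the measured Gromov-Hausdorff topology.
\end{thm}

\begin{thm}[\textbf{Stability for products} \cite{Jang}]\label{thm:Jang}
For every $k$, Theorem \ref{thm:Song} holds without the condition $\Area(\partial Z_i,g_i)\to0$. For a product of two closed hyperbolic manifolds of the same dimension at least $3$, this condition cannot be imposed.
\end{thm}

Theorem \ref{thm:Jang} leaves two questions. How large must $\partial Z_i$ be, and can its area at least be bounded? And what do the manifolds $(M,g_i)$ look like before anything is removed? We answer both. Our first result shows that bounded area is impossible, on every higher rank manifold.

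\begin{alphathm}\label{thm:A}
Let $(M,g_0)$ be any closed locally symmetric manifold of noncompact type and rank at least $2$. There are $c>0$ and metrics $g_i$, uniformly bi-Lipschitz to $g_0$, with $\Vol(M,g_i)=\Vol(M,g_0)$ and $h(g_i)\to h(g_0)$, which have the following property. For each $\varepsilon\in(0,c)$ and all large $i$, every smooth subset $Z$ with
\[
\Vol(Z,g_i)\le c\quad\text{and}\quad d_{GH}\big((M\setminus Z,g_i),(M,g_0)\big)\le\varepsilon
\]
satisfies $\Area(\partial Z,g_i)\ge c/\varepsilon$. In particular, if $\Vol(Z_i,g_i)\to0$ and $(M\setminus Z_i,g_i)\to(M,g_0)$ in the Gromov-Hausdorff topology, then $\Area(\partial Z_i,g_i)\to\infty$.
\end{alphathm}

The source of this phenomenon is a Finsler metric. In the setting of Theorem \ref{thm:CF}, put
\begin{equation}\label{eq:F}
F(v):=\sum_{j=1}^k w_j|v_j|_{g_0},\qquad w_j:=\sqrt{n_j/n},\qquad v=(v_1,\dots,v_k)\in TX.
\end{equation}
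Then $F(v)\le|v|_{g_0}$, with equality only along the directions that carry the volume growth. As a result, $F$ has the same entropy as $g_0$. This metric appears in P.~Verovic's work \cite{Ver} on the Finsler minimal entropy problem. Let $d_F$ and $d_0$ be the distances of $F$ and $g_0$, and set
\[
\mathcal D:=\{\,d\text{ a distance on }M \;:\; d_F\le d\le d_0\,\}.
\]
Our second result strengthens Theorem \ref{thm:Jang} by an area bound that matches Theorem \ref{thm:A}. It also describes what remains true if one insists on vanishing area.

\begin{alphathm}\label{thm:B}
Let $(M,g_0)$ be as in Theorem \ref{thm:CF}. There is $C=C(M,g_0)$ such that the following hold for every entropy-minimizing sequence $\{g_i\}$.
\begin{enumerate}
\item For each $\varepsilon\in(0,1)$ there are smooth subsets $Z_i$ with $\Vol(Z_i,g_i)\to0$ such that, for all large $i$, the space $(M\setminus Z_i,g_i)$ is $\varepsilon$-close to $(M,g_0)$ in the measured Gromov-Hausdorff sense and
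\[
\Area(\partial Z_i,g_i)\le C/\varepsilon.
\]
Hence, given any positive numbers $A_i\to\infty$, one can choose $Z_i$ with $\Vol(Z_i,g_i)\to0$ and $\Area(\partial Z_i,g_i)\le A_i$ so that $(M\setminus Z_i,g_i)\to(M,g_0)$ in that sense.
\item There are smooth subsets $Z_i$ with $\Vol(Z_i,g_i)\to0$ and $\Area(\partial Z_i,g_i)\to0$ such that a subsequence of $(M\setminus Z_i,g_i)$ converges in the measured Gromov-Hausdorff topology to $(M,d,\vol_{g_0})$, for some length distance $d\in\mathcal D$.
\end{enumerate}
\end{alphathm}

The estimates behind Theorem \ref{thm:B} lead to a complete description of the limits of the manifolds $(M,g_i)$ themselves.

\begin{alphathm}\label{thm:C}
Let $(M,g_0)$ be as in Theorem \ref{thm:CF}.
\begin{enumerate}
\item Every entropy-minimizing sequence $(M,g_i)$ has a subsequence that converges in the Gromov-Prokhorov topology to $(M,d,\vol_{g_0})$ for some $d\in\mathcal D$.
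\item Every $d\in\mathcal D$ arises in this way. If $d$ is a length distance, the sequence can be chosen to converge in the measured Gromov-Hausdorff topology.
\end{enumerate}
\end{alphathm}

For $k=1$ we have $\mathcal D=\{d_0\}$. Then Theorem \ref{thm:B}(2) reduces to Theorem \ref{thm:Song}, and Theorem \ref{thm:C}(1) is the Gromov-Prokhorov convergence asked about in the introduction of \cite{Song}. For $k\ge2$, the set $\mathcal D$ contains non-Riemannian distances such as $d_F$, and Theorem \ref{thm:C} measures exactly how far stability fails.

Our proofs use the barycenter maps of \cite{BCG95,CF}, but neither integral currents nor the results of \cite{Song,Jang}. The main new estimate is the lower bound $d\ge d_F$. In rank one, Song excludes short-cuts by the equidistribution of geodesic spheres, which is not available for products. We show instead that the boundary measures defining the barycenter maps converge to the visual measures. The Radon-Nikodym derivatives of the former are bounded in terms of $d_{g_i}$, while those of the latter determine $d_F$.

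Theorems \ref{thm:B} and \ref{thm:C}(1) depend on the sharp Jacobian bound for the barycenter map. We do not prove them for spaces with $\mathbb H^2$ factors or irreducible factors of higher rank, and we do not estimate $\varepsilon$ in terms of $h(g_i)-h(g_0)$.

Section \ref{sec:prelim} fixes notation and collects three elementary lemmas. Section \ref{sec:limits} contains the distance estimates and the proof of Theorem \ref{thm:C}. Theorem \ref{thm:B} is proved in Section \ref{sec:stability}, and Theorem \ref{thm:A} in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

Write $M=\Gamma\backslash X$, $h_0=h(g_0)$, and $\vol_0=\vol_{g_0}$. Metrics, measures, and subsets of $M$ are lifted to $X$ without change of name. The letters $c,C$ denote positive constants that depend only on $(M,g_0)$. A \emph{smooth domain} is a compact submanifold of codimension zero with smooth boundary, and a \emph{smooth subset} is the complement of a smooth domain.

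\medskip
\textbf{Convergence of metric measure spaces.} We say that $(Y,d,\mu)$ is \emph{$\varepsilon$-close} to $(Y',d',\mu')$ if there is a Borel $\varepsilon$-isometry $\pi:Y\to Y'$ such that $\pi_*\mu$ and $\mu'$ are at Prokhorov distance at most $\varepsilon$. Measured Gromov-Hausdorff convergence means $\varepsilon_i$-closeness with $\varepsilon_i\to0$. For the weaker Gromov-Prokhorov convergence, it suffices to have this after discarding sets of measure tending to zero, where the remainder keeps the \emph{restricted} distance. See \cite[Chapter 27]{Vil}.

\medskip
\textbf{The Finsler metric.} Let $X$ be any symmetric space of noncompact type. Let $\mathfrak a\subset T_oX$ be tangent to a maximal flat, with closed positive chamber $\mathfrak a^+$. Let $\rho\in\mathfrak a^+$ be the half sum of the positive roots with multiplicities, and put $\hat\rho=\rho/|\rho|$. Then $h_0=2|\rho|$. Define $F(v)$ as the maximum of $\langle v,e\rangle$ over all vectors $e$ with the same base point as $v$ in the $\mathrm{Isom}(X)$-orbit of $\hat\rho$. This orbit contains $-\hat\rho$, and $F$ is an invariant norm with
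\begin{equation}\label{eq:chamber}
F(v)=\langle\hat\rho,v\rangle\qquad\text{for }v\in\mathfrak a^+.
\end{equation}
In the setting of Theorem \ref{thm:CF} we have $h_0^2=\sum h_j^2$ and $h_j=w_jh_0$, so $F$ is given by \eqref{eq:F}. In that case $d_F=\sum_jw_jd_{X_j}$ on $X$, and $wd_0\le d_F\le d_0$ with $w:=\min_jw_j$.

\begin{lemma}\label{lem:entropy}
If a Riemannian metric $g$ on $M$ satisfies $g\ge F^2$, then $h(g)\le h_0$.
\end{lemma}

\begin{proof}
The Busemann function of a ray whose direction is in the orbit of $\hat\rho$ has its gradient in that orbit, so it is $1$-Lipschitz for $F$. Hence $d_g(o,\exp v)\ge\langle\hat\rho,v\rangle$ for $v\in\mathfrak a^+$, and likewise in every Weyl chamber at $o$. The volume density in polar coordinates is at most $Ce^{h_0\langle\hat\rho,v\rangle}$. So the $g$-ball of radius $R$ has $\vol_0$-measure at most $CR^{\dim\mathfrak a}e^{h_0R}$. The measures $\vol_g$ and $\vol_0$ are comparable.
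\end{proof}

\begin{lemma}\label{lem:AA}
Let $(Y_i,d_i)$ be metric spaces and $\pi_i:Y_i\to M$ maps with $o(1)$-dense images. Suppose that, uniformly in $x,y\in Y_i$,
\[
d_F(\pi_ix,\pi_iy)-o(1)\le d_i(x,y)\le d_0(\pi_ix,\pi_iy)+o(1).
\]
Then there is $d\in\mathcal D$ such that $d_i(x,y)=d(\pi_ix,\pi_iy)+o(1)$ uniformly along a subsequence.
\end{lemma}

\begin{proof}
Choose $\psi_i:M\to Y_i$ with $\pi_i\psi_i\to\mathrm{id}$ uniformly. The functions $d_i(\psi_i\cdot,\psi_i\cdot)$ are bounded, and $1$-Lipschitz for $d_0$ in each variable up to an error $o(1)$. By the Arzel\`a-Ascoli argument a subsequence converges uniformly, and the limit belongs to $\mathcal D$. Finally, $d_i(x,\psi_i\pi_ix)=o(1)$.
\end{proof}

\textbf{Thin tubes.} In dimension at least $3$, tubes can be drilled and attached at negligible cost.

\begin{lemma}\label{lem:tubes}
Let $W$ be a smooth domain, with its intrinsic distance, in a closed connected Riemannian manifold $(M,g)$ of dimension $n\ge3$.
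\begin{enumerate}
\item Take finitely many disjoint embedded smooth arcs, transverse to $\partial W$ and with endpoints off $\partial W$. Remove from $W$ the tubes of radius $\tau$ around them. As $\tau\to0$, the volume, the boundary area, and the distances between remaining points change by $o(1)$, uniformly.
\item Take finitely many pairs $y_e,z_e\in W$ and numbers $\ell_e>d_g(y_e,z_e)$. Form $\widehat W$ by attaching to $W$ an abstract interval of length $\ell_e$ from $y_e$ to $z_e$ for each $e$, and assume that $\widehat W$ is connected. For every $\eta>0$ there are a smooth domain $Y\subset M$ with $\Area(\partial Y)<\Area(\partial W)+\eta$ and a Borel $\eta$-isometry $Y\to\widehat W$, which is the identity on a subset of $Y\cap W$ of volume greater than $\Vol(W)-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Volume and area change by $O(\tau^{n-2})$. Given a small $r>0$, cover $W$ by finitely many coordinate balls and half-balls of radius at most $r$ in which the arcs are straight. Since $S^{n-2}$ is connected, each of these has intrinsic diameter $O(r)$ after a thin tube is removed. Choose a point off the arcs in each of them. Join every two chosen points in the same component of $W$ by an almost shortest path. As $n\ge3$, these finitely many paths can be taken to miss the arcs, and then they miss the tubes for small $\tau$. So distances increase by $O(r)$.

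(2) After deleting tiny balls from $W$ and moving the attaching points slightly, we may assume that these are distinct points of $\partial W$. Join $y_e$ to $z_e$ by a smooth arc in $M$ of length arbitrarily close to $\ell_e$, which leaves $W$ orthogonally at both ends. This is possible because length can be added by winding. In general position the arcs are embedded, disjoint, and transverse to $\partial W$. Apply (1) to the arcs with short end pieces, lying outside $W$, cut off. Then attach $1$-handles of radius $\tau/2$ along the whole arcs and round the corners. Each handle meets the rest only at its two feet. As $\tau\to0$ it converges to an interval, and its boundary area is $O(\tau^{n-2})$.
\end{proof}

\section{Limits of entropy-minimizing sequences}\label{sec:limits}

In this section $(M,g_0)$ is as in Theorem \ref{thm:CF}. We first prove the following distance estimate, and then construct sequences with prescribed limits.

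\begin{theorem}\label{thm:distance}
Let $\{g_i\}$ be entropy-minimizing. There are $C^1$ maps $\varphi_i:(M,g_i)\to(M,g_0)$ homotopic to the identity and Borel sets $E_i\subset M$ with $\Vol(M\setminus E_i,g_i)\to0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\varphi_i$ is injective on $E_i$, and $\Jac\varphi_i=1+o(1)$ uniformly on $E_i$;
\item uniformly for $x,y\in E_i$,
\[
d_F(\varphi_ix,\varphi_iy)-o(1)\le d_{g_i}(x,y)\le d_0(\varphi_ix,\varphi_iy)+o(1).
\]
\end{enumerate}
\end{theorem}

Here $d_{g_i}$ is the distance in the whole manifold. By (a), $(\varphi_i)_*(\vol_{g_i}|_{E_i})\to\vol_0$ in total variation, and $\varphi_i(E_i)$ is $o(1)$-dense. Thus Theorem \ref{thm:C}(1) follows from Theorem \ref{thm:distance} and Lemma \ref{lem:AA}.

\subsection{The barycenter map}
Let $\Theta=\partial X_1\times\cdots\times\partial X_k$ be the Furstenberg boundary. Let $B_j$ be the Busemann function of $X_j$, normalized at a base point $o\in X$, and put
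\[
B_\theta(p)=\sum_jw_jB_j(p_j,\theta_j),\qquad p\in X,\ \theta\in\Theta.
\]
Then $|\nabla B_\theta|=1$. Let $\nu_p$ be the product of the visual probability measures at the points $p_j$. We have
\begin{equation}\label{eq:poisson}
\nu_p=e^{-h_0B_\theta(p)}\nu_o,\qquad \max_{\theta\in\Theta}\big(B_\theta(q)-B_\theta(p)\big)=d_F(p,q).
\end{equation}

Let $\mu$ be a probability measure on $\Theta$ in the class of $\nu_o$. The function $p\mapsto\int B_\theta(p)\,d\mu$ is proper and has positive definite Hessian, because this is so on each factor \cite[Appendice A]{BCG95}. Its minimum point is the \emph{barycenter} of $\mu$. If such measures converge weakly to such a measure, then the convex functions converge locally uniformly, and so the barycenters converge.

At a point $p\in X$, consider the symmetric endomorphisms of $T_{p_j}X_j$
\[
H_j=\int\nabla B_j\otimes\nabla B_j\,d\mu,\qquad K_j=\int\Hess B_j\,d\mu.
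\]
We use the following inequality, valid for $n_j\ge3$. It is \cite[Proposition B.5]{BCG95}, with the Cayley case proved in \cite{Ruan}:
\begin{equation}\label{eq:BCG}
\frac{(\det H_j)^{1/2}}{\det K_j}\le\Big(\frac{\sqrt{n_j}}{h_j}\Big)^{n_j}\Big(1-c\,\big|H_j-\tfrac1{n_j}I\big|^2\Big).
\end{equation}
If $X_j$ is scaled to have maximal curvature $-1$ and $v=\nabla B_j$, then $\Hess B_j=\frac23(I-v\otimes v)+\frac13R_v$, where the Jacobi operator $R_v$ is signed to have eigenvalues in $\{0,1,4\}$. This expression is quadratic in $v$. It follows, in any scaling, that $K_j\ge c(I-H_j)$ and that $K_j$ is a fixed linear function of $H_j$. Taking $\mu=\nu_p$ shows that this function sends $I/n_j$ to $(h_j/n_j)I$.

Choose $s_i>h(g_i)$ with $s_i\to h_0$. We often drop the index $i$. By smoothing $d_g(o,\cdot)$, we find a smooth function $a>0$ on $X$ with $|d\log a|_g\le s$ that is summable over $\Gamma$-orbits. Define
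\[
m_x=\sum_{\gamma\in\Gamma}a(\gamma^{-1}x)\,\nu_{\gamma o},\qquad \mu_x=\frac{m_x}{m_x(\Theta)}.
\]
These families are equivariant and $C^1$ in $x$ for the total variation norm. Their differentials are
\[
dm_x=U\,m_x,\qquad d\mu_x=(U-\bar U)\,\mu_x,
\]
where $U=U_x:\Theta\to T_x^*X$ satisfies $|U|_g\le s$, and $\bar U$ is its $\mu_x$-mean. In particular,
\begin{equation}\label{eq:harnack}
m_x\le e^{s\,d_g(x,y)}m_y,\qquad \mu_x\le e^{2s\,d_g(x,y)}\mu_y\qquad(x,y\in X).
\end{equation}
Let $\varphi(x)$ be the barycenter of $\mu_x$. It is determined by
\begin{equation}\label{eq:bar}
\int\nabla B_\theta(\varphi(x))\,d\mu_x(\theta)=0.
\end{equation}
The map $\varphi$ is $C^1$ by the implicit function theorem. It is equivariant, hence proper and equivariantly homotopic to the identity. So it is onto, and its Jacobian, signed by an orientation of $X$, satisfies
\begin{equation}\label{eq:degree}
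\int_M\Jac\varphi\,d\vol_g=\Vol(M,g_0).
\end{equation}
From now on, $H_j$ and $K_j$ are computed for $\mu_x$ at $\varphi(x)$. The first assertion of the next lemma is the estimate of \cite{CF}.

\begin{lemma}\label{lem:good}
We have $|\Jac\varphi_i|\le(s_i/h_0)^n$. There are open sets $G_i\subset M$ with $\Vol(M\setminus G_i,g_i)\to0$ on which, uniformly, $\Jac\varphi_i=1+o(1)$, $|\varphi_i^*g_0-g_i|_{g_i}=o(1)$, $H_j=I/n_j+o(1)$, and
\begin{equation}\label{eq:score}
\int\big|U+h_0\,\varphi_i^*dB_\theta\big|_{g_i}^2\,d\mu_x(\theta)=o(1).
\end{equation}
\end{lemma}

\begin{proof}
In orthonormal frames, let $H$, $K$, $S$, $T$ be the $\mu_x$-means of $\nabla B_\theta\otimes\nabla B_\theta$, $\Hess B_\theta$, $U\otimes U$, $\nabla B_\theta\otimes U$. Differentiating \eqref{eq:bar} gives $K\,d\varphi=-T$. We have $K=\bigoplus_jw_jK_j$, the diagonal blocks of $H$ are $w_j^2H_j$, $\tr H=1$, and $\tr S\le s^2$. We apply the Cauchy-Schwarz inequality to $T$, then the arithmetic-geometric mean inequality to $S$ and Fischer's inequality to $H$, and finally \eqref{eq:BCG}:
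\[
|\Jac\varphi|\le\frac{(\det S\,\det H)^{1/2}}{\det K}\le\Big(\frac{s^2}n\Big)^{n/2}\prod_j\frac{(\det H_j)^{1/2}}{\det K_j}\le\Big(\frac s{h_0}\Big)^n.
\]
By \eqref{eq:degree}, the nonnegative function $(s_i/h_0)^n-\Jac\varphi_i$ has integral $o(1)$. So if $\eta_i\to0$ slowly enough, the complement of $G_i=\{\Jac\varphi_i>1-\eta_i\}$ has volume $o(1)$.

On $G_i$, each inequality used above is an equality up to a factor $1+o(1)$. By \eqref{eq:BCG}, $H_j=I/n_j+o(1)$. Hence $K=(h_0/n)I+o(1)$ and $\det H=n^{-n}+o(1)$. The trace bounds then give $H=I/n+o(1)$ and $S=(h_0^2/n)I+o(1)$. The matrix $H^{-1/2}TS^{-1/2}$ has operator norm at most $1$ and determinant $\pm1+o(1)$. So it is within $o(1)$ of an orthogonal matrix, and so is $d\varphi=-K^{-1}T$. Finally, the integral in \eqref{eq:score} equals
\[
\tr S+h_0^2\tr(d\varphi^tH\,d\varphi)-2h_0\tr(d\varphi^tK\,d\varphi)=h_0^2+h_0^2-2h_0^2+o(1).\qedhere
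\]
\end{proof}

The differential of $\varphi_i$ may be large outside $G_i$. We deal with this by a cutoff, based on the derivative estimates in \cite[Section 7]{BCG95}.

\begin{lemma}\label{lem:cutoff}
For large $i$ there is a $C$-Lipschitz function $\chi_i:(M,g_i)\to[0,1]$ such that $\chi_i=1$ on $G_i$ and $|d\varphi_i|\le C$ on the support of $\chi_i$.
\end{lemma}

\begin{proof}
Let $\lambda(x)$ be the largest eigenvalue among those of $H_1,\dots,H_k$. On $\{\lambda<9/10\}$ we have $K\ge cI$, and so $|d\varphi|\le C$. The covariant derivative of $H_j$ along $\varphi$ is bounded by $C(s+|d\varphi|)$. Hence $\lambda$ is locally $C$-Lipschitz on this set. Take for $\chi_i$ a fixed Lipschitz function of $\lambda$ which is $1$ for $\lambda\le1/2$ and $0$ for $\lambda\ge3/4$. On $G_i$ we have $\lambda\le1/3+o(1)$.
\end{proof}

For a locally Lipschitz function $f$ and a compactly supported smooth $(n-1)$-form $\beta$ on $X$, Stokes' theorem gives
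\begin{equation}\label{eq:stokes}
\int_X\chi_if\,\varphi_i^*d\beta=-\int_Xd(\chi_if)\wedge\varphi_i^*\beta.
\end{equation}

\subsection{The upper bound for distances}
Let $N_i(p)=\#\varphi_i^{-1}(p)\ge1$, and define a measure on $M$ by
\[
\sigma_i=(N_i-1)\vol_0+(\varphi_i)_*\big(\vol_{g_i}|_{M\setminus G_i}\big).
\]
By the area formula and Lemma \ref{lem:good}, $\delta_i:=\sigma_i(M)+1/i$ tends to $0$. The potential
\[
I_i(p)=\int_{B(p,1)}d_0(p,z)^{1-n}\,d\sigma_i(z),
\]
computed in $X$, descends to $M$ and has integral at most $C\delta_i$. So the set $P_i=\{N_i\ge2\}\cup\{I_i>\sqrt{\delta_i}\}$ has $\vol_0(P_i)\to0$, and therefore $\int_{P_i}N_i\,d\vol_0\to0$. Put
\[
E_i:=G_i\setminus\varphi_i^{-1}(P_i).
\]
The area formula gives $\Vol(M\setminus E_i,g_i)\to0$, and Theorem \ref{thm:distance}(a) holds.

\begin{proposition}\label{prop:upper}
Fix $R>0$. Uniformly for $x,y\in E_i\subset X$ with $d_0(\varphi_ix,\varphi_iy)\le R$, we have $d_{g_i}(x,y)\le d_0(\varphi_ix,\varphi_iy)+o(1)$ in $X$.
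\end{proposition}

\begin{proof}
Let $p=\varphi(x)$, $q=\varphi(y)$, and $f=\min\{d_g(x,\cdot),R+1\}$. For a regular value $z$ of $\varphi$, put
\[
u(z)=\sum_{x'\in\varphi^{-1}(z)}\mathrm{sign}(\Jac\varphi(x'))\,\chi(x')f(x').
\]
The points $p$ and $q$ are regular values with a single preimage, and $\varphi$ is proper. So $u$ is continuous near them, with $u(p)=0$ and $u(q)=f(y)$.

The left side of \eqref{eq:stokes} equals $\int u\,d\beta$. The integrand on the right is at most $(1+o(1))(|\beta|\circ\varphi)\Jac\varphi$ in absolute value on $G_i$, and at most $C_R|\beta|\circ\varphi$ elsewhere, by Lemma \ref{lem:cutoff}. Hence $u$ has locally bounded variation on $(X,g_0)$, with
\begin{equation}\label{eq:BV}
|Du|\le(1+o(1))\vol_0+C_R\,\sigma_i.
\end{equation}
The right side does not depend on $x$ or $y$.

Let $r=\delta_i^{1/(2n)}$, and let $u_r(z)$ be the mean of $u$ on $B(z,r)$. The Poincar\'e inequality gives $|u_t(p)-u_{t/2}(p)|\le Ct^{1-n}|Du|(B(p,t))$. Summing over $t=r,r/2,\dots$ yields
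\[
|u(p)-u_r(p)|\le Cr+C_RI_i(p)=o(1),
\]
and the same holds at $q$. Now move $B(p,r)$ to $B(q,r)$ by the transvections along the geodesic from $p$ to $q$. These are isometries, and they move the points of the ball with speed at most $1+Cr$. So \eqref{eq:BV} gives
\[
|u_r(p)-u_r(q)|\le(1+Cr)\big(1+o(1)+C_R\delta_ir^{-n}\big)d_0(p,q)=d_0(p,q)+o(1).
\]
Thus $f(y)\le d_0(p,q)+o(1)$. This is less than $R+1$ for large $i$, so $f(y)=d_g(x,y)$.
\end{proof}

\subsection{The lower bound for distances}
We first identify the limits of the boundary measures $\mu_x=\mu^i_x$.

\begin{proposition}\label{prop:visual}
If $x_i\in E_i\subset X$ and $\varphi_i(x_i)\to p$, then $\mu^i_{x_i}\to\nu_p$ weakly.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. By \eqref{eq:harnack} and Proposition \ref{prop:upper}, the maps $\varphi_i(x)\mapsto\mu^i_x$, defined on the $o(1)$-dense sets $\varphi_i(E_i)$, are asymptotically equicontinuous. So we may assume that there is a weakly continuous family of probability measures $\mu^\infty_p$, $p\in X$, such that $\mu^i_{x_i}\to\mu_p^\infty$ whenever $x_i\in E_i$ and $\varphi_i(x_i)\to p$.

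Fix $\xi\in C(\Theta)$, and put
\[
f_i(x)=\int\xi(\theta)\,e^{h_0B_\theta(\varphi_ix)}\,d\mu_x^i(\theta),\qquad f(p)=\int\xi(\theta)\,e^{h_0B_\theta(p)}\,d\mu^\infty_p(\theta).
\]
Then
\[
df_i=\int\xi\,e^{h_0B_\theta\circ\varphi_i}\big(U+h_0\varphi_i^*dB_\theta-\bar U\big)\,d\mu^i_x(\theta).
\]
On $G_i$ we have $\bar U=o(1)$, by \eqref{eq:bar} and \eqref{eq:score}. Apply \eqref{eq:stokes} to $f_i$ and a fixed form $\beta$. Both integrands are uniformly bounded, by Lemma \ref{lem:cutoff}, and are supported in $\varphi_i^{-1}(\mathrm{spt}\,\beta)$. By equivariance, the part of this set outside $E_i$ has volume $o(1)$. On the part inside $E_i$ we have $f_i=f\circ\varphi_i+o(1)$, and $d(\chi_if_i)=df_i=o(1)$ by \eqref{eq:score}. In the limit, $\int f\,d\beta=0$. Since $\beta$ is arbitrary, $f$ is constant.

As this holds for every $\xi$, we get $\mu_p^\infty=e^{-h_0B_\theta(p)}\mu_o^\infty$. Taking total masses,
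\[
\int e^{-h_0B_\theta(p)}\,d\mu^\infty_o=1=\int e^{-h_0B_\theta(p)}\,d\nu_o\qquad\text{for all }p\in X.
\]
The Poisson kernels $e^{-h_jB_j(p_j,\cdot)}$ span a dense subspace of $C(\partial X_j)$, by the injectivity of the Poisson transform \cite{Hel}. So their products span a dense subspace of $C(\Theta)$. Hence $\mu_o^\infty=\nu_o$, and $\mu_p^\infty=\nu_p$ by \eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
It remains to prove (b). The upper bound follows from Proposition \ref{prop:upper} with $R=\mathrm{diam}(M,g_0)$, by choosing lifts. In particular, the sets $E_i\subset M$ have bounded diameter.

Suppose that the lower bound fails by a fixed amount for pairs $x_i,y_i\in E_i$ along a subsequence. Lift each pair to $X$ so that its distance is preserved and $\varphi_i(x_i)$ stays bounded. Passing to a further subsequence, we may assume that
\[
d_{g_i}(x_i,y_i)\to\ell,\qquad\varphi_i(x_i)\to p,\qquad\mu_{y_i}\to\mu',\qquad m_{x_i}(\Theta)/m_{y_i}(\Theta)\to t\in(0,\infty).
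\]
By Proposition \ref{prop:visual}, $\mu_{x_i}\to\nu_p$. By \eqref{eq:harnack}, $\mu'$ is comparable to $\nu_p$. So the barycenters $\varphi_i(y_i)$ converge to a point $q\in X$, and Proposition \ref{prop:visual} gives $\mu'=\nu_q$. The first inequality in \eqref{eq:harnack} now yields
\[
t\,\nu_p\le e^{h_0\ell}\nu_q,\qquad t^{-1}\nu_q\le e^{h_0\ell}\nu_p.
\]
By \eqref{eq:poisson}, the continuous densities $d\nu_p/d\nu_q$ and $d\nu_q/d\nu_p$ both have maximum $e^{h_0d_F(p,q)}$. The measures have full support, so $t^{\pm1}e^{h_0d_F(p,q)}\le e^{h_0\ell}$. Therefore $d_F(p,q)\le\ell$ in $X$, and hence also in $M$. This is a contradiction.
\end{proof}

\subsection{Sequences with a prescribed limit}
To realize a given $d\in\mathcal D$, we shorten finitely many arcs, keeping the metric above $F^2$, and insulate the arcs so that they can only be entered cheaply at their ends. Thin tunnels are used in a similar spirit in \cite{BKS} to produce limits that are not length spaces.

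\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Fix $\eta\in(0,1)$ and a finite $\eta^2$-dense set in $(M,d_0)$. If $d$ is a length distance, select the pairs $p\ne q$ in this set with $d(p,q)\le3\eta$. Otherwise select all pairs $p\ne q$.

\medskip
\textbf{Step 1. The metric.} For each selected pair put $\ell=d(p,q)+2\eta^2>d_F(p,q)$. Choose a smooth arc $c:[0,\ell]\to M$ with $F(c')<1$ whose endpoints are within $d_0$-distance $\eta^2$ of $p$ and $q$. Then $d(c(0),c(\ell))\le\ell$. Since $n\ge3$, we can take the arcs embedded and disjoint.

Take tubular coordinates $(t,z)\in[0,\ell]\times\mathbb R^{n-1}$ along each arc. As $F(\partial_t)<1$ on the arc, for large $\Lambda$ the metric $g'=dt^2+\Lambda|dz|^2$ satisfies $g'\ge F^2$ near the arc. For small $\tau$, let $\chi=\chi_1(t)\chi_2(|z|/\tau)$ be a smooth cutoff with compact support in the tube $(0,\ell)\times\{|z|<\tau\}$. We take $\chi_1=1$ on $[\tau,\ell-\tau]$ with $|\chi_1'|\le2/\tau$, and $\chi_2$ a fixed nonincreasing function equal to $1$ near $0$. Choose $\Lambda'$ with $d_0((t,z),(t,0))\le\Lambda'|z|$. In the tube, set
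\[
g=(1-\chi)g_0+\chi g'+\eta^{-1}b^2\,d\chi\otimes d\chi,\qquad b(t)=\frac{4t(\ell-t)}{w\ell}+\Lambda'\tau.
\]
On the complement $M_\tau$ of the tubes, set $g=g_0$. Then $g\ge F^2$, so $h(g)\le h_0$ by Lemma \ref{lem:entropy}. Below, $O(\cdot)$ and $o(1)$ refer to $\tau\to0$ with $\eta$ and the arcs fixed. The last term of $g$ has rank one, so it multiplies the volume element by $O(1/\tau)$. Hence the tubes have $g$-volume $O(\tau^{n-2})=o(1)$.

\medskip
\textbf{Step 2. Lower bound for distances.} Fix $x\in M_\tau$ and let $f=d(x,\cdot)$, which is $1$-Lipschitz for $g_0$. In each tube let $f_1(t)$ be the affine function that agrees with $f$ at $c(0)$ and $c(\ell)$. Then $|f_1'|\le1$. Since $|c'|_{g_0}\le1/w$,
\[
|f_1-f|\le(1+1/w)\min\{t,\ell-t\}+\Lambda'\tau\le b.
\]
So $\tilde f=(1-\chi)f+\chi f_1$ satisfies, almost everywhere,
\[
|d\tilde f(v)|\le(1-\chi)|v|_{g_0}+\chi|v|_{g'}+b\,|d\chi(v)|\le\sqrt{1+\eta}\;|v|_g.
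\]
As $\tilde f=f$ on $M_\tau$, we obtain $d\le\sqrt{1+\eta}\,d_g$ on $M_\tau$.

\medskip
\textbf{Step 3. Upper bound for distances.} By Lemma \ref{lem:tubes}(1), $d_g\le d_0+o(1)$ on $M_\tau$. Each arc has $g$-length $\ell+O(\tau)$, because $b=O(\tau)$ wherever $\chi_1\ne1$. If all pairs were selected, using at most one arc gives $d_g\le d+8\eta^2+o(1)$ on $M_\tau$.

If $d$ is a length distance, cut a $d$-shortest path into at most $C/\eta$ pieces of length at most $\eta$, and move the division points into the finite set. Consecutive points are then equal or form a selected pair. Each piece causes an error of at most $8\eta^2+o(1)$, so $d_g\le d+C\eta+o(1)$ on $M_\tau$. Moreover $\ell\le5\eta$ in this case. Moving radially, we see that every point of a tube is within $g$-distance $\eta^{-1/2}\max b+O(\tau)\le C\sqrt\eta+o(1)$ of $M_\tau$. Thus $|d_g-d|\le C\sqrt\eta+o(1)$ on all of $M$.

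\medskip
Now let $\eta\to0$, choose $\tau$ small enough for each $\eta$, and rescale by factors tending to $1$ to fix the volume. The resulting metrics are entropy-minimizing, by Step 1 and Theorem \ref{thm:CF}. By Steps 2 and 3, the identity maps give the asserted convergence.
\end{proof}

\section{Stability with optimal boundary area}\label{sec:stability}

In this section we prove Theorem \ref{thm:B}. As in \cite[Section 4]{Jang}, we approximate $(M,g_0)$ by a graph inside $(M,g_i)$. To control the area, we cut the manifold into cells of size $\varepsilon$ and attach each cell to the graph at a single vertex. The cells carry the volume, and they create no short-cuts because each of them is a dead end.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $\varepsilon\in(0,1)$ and take $\varphi_i,E_i$ from Theorem \ref{thm:distance}. Let $\{p_a\}$ be a maximal $\varepsilon$-separated set in $(M,d_0)$. It has at most $C\varepsilon^{-n}$ points. Extend it to a finite $\varepsilon^2$-dense set $P$. For $p\in P$ choose $x_p\in E_i$, depending on $i$, with $\varphi_i(x_p)\to p$, and write $x_a=x_{p_a}$. Below, $i$ is large, and balls, volumes, and areas refer to $g_i$. By Theorem \ref{thm:distance},
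\begin{equation}\label{eq:balls}
E_i\subset\bigcup_aB(x_a,2\varepsilon),\qquad\Vol(B(x_a,4\varepsilon))\le C\varepsilon^n.
\end{equation}
For the second statement, note that $\varphi_i$ maps $E_i\cap B(x_a,4\varepsilon)$ injectively into a $d_0$-ball of radius $5\varepsilon/w$.

\medskip
\textbf{Step 1. The cells.} Take a smooth function with gradient at most $1/\varepsilon$ which equals $1$ on $B(x_a,2\varepsilon)$ and is supported in $B(x_a,4\varepsilon)$. By \eqref{eq:balls} and the coarea formula, it has a regular superlevel set $D_a$ between these two balls with $\Area(\partial D_a)\le C\varepsilon^{n-1}$.

To make these sets disjoint, choose smooth $u_a:M\to[0,1]$ which equals $1$ on $D_a$, falls to $0$ across a thin collar inside $B(x_a,4\varepsilon)$, and satisfies $\int|du_a|\le2\Area(\partial D_a)$. We take the collars to have total volume $o(1)$. The functions $v_a=u_a\prod_{a'<a}(1-u_{a'})$ satisfy
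\[
\sum_av_a\le1,\qquad\sum_a|dv_a|\le2\sum_a|du_a|.
\]
By the coarea formula, there are regular values $t_a\in(1/2,1)$ such that the disjoint smooth domains $W_a=\{v_a\ge t_a\}\subset B(x_a,4\varepsilon)$ have
\[
\sum_a\Area(\partial W_a)\le C\varepsilon^{-n}\varepsilon^{n-1}=C/\varepsilon,
\]
and no $x_p$ lies on their boundaries. These cells cover $E_i$ outside the collars.

Remove from the cells a tiny open ball around each $x_p$. Let $W$ be the disjoint union of the remaining cells, still denoted $W_a$, and the closed balls around the $x_p$ of half that radius. For small enough radius, $\Area(\partial W)\le C/\varepsilon$ and $\Vol(M\setminus W)=o(1)$.

\medskip
\textbf{Step 2. The graph.} Form $\widehat W$ by attaching two kinds of intervals to $W$.
\begin{itemize}
\item For distinct $p,q\in P$ with $d_0(p,q)\le3\varepsilon$, join $x_p$ to $x_q$ by an interval of length $d_0(p,q)+\varepsilon^2$.
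\item In each component of $W_a$, choose a finite set that is $\varepsilon$-dense for the intrinsic distance. Join each of its points to $x_a$ by an interval of length $5\varepsilon$.
\end{itemize}
Each interval is longer than the $g_i$-distance between its ends. For the first kind this follows from Theorem \ref{thm:distance}(b).

Cut a $g_0$-shortest path from $p$ to $q$ into at most $C/\varepsilon$ pieces of length at most $\varepsilon$, and move the division points into $P$. This shows that
\begin{equation}\label{eq:graph}
d_{\widehat W}(x_p,x_q)\le d_0(p,q)+C\varepsilon\qquad(p,q\in P).
\end{equation}
The cell $W_a$, together with its intervals of the second kind, meets the rest of $\widehat W$ only at $x_a$. So shortest paths between the points $x_p$ use only intervals of the first kind, and
\begin{equation}\label{eq:graph2}
d_{\widehat W}(x_p,x_q)\ge d_0(p,q).
\end{equation}

Every $x\in\widehat W$ is within distance $6\varepsilon$ of some $x_p$. Make a Borel choice of such a point and put $\pi(x)=p$. Then $\pi:\widehat W\to(M,d_0)$ is a $C\varepsilon$-isometry. For $x\in E_i\cap W$ we have $d_{g_i}(x,x_p)\le6\varepsilon$, so Theorem \ref{thm:distance}(b) gives $d_0(\varphi_ix,\pi x)\le C\varepsilon$. Hence $\pi_*(\vol_{g_i}|_W)$ is within Prokhorov distance $C\varepsilon$ of $\vol_0$.

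\medskip
\textbf{Step 3. Proof of (1).} Let $Y_i$ be the domain given by Lemma \ref{lem:tubes}(2) with $\eta=1/i$, and put $Z_i=M\setminus Y_i$. Then $\Vol(Z_i)\to0$, $\Area(\partial Z_i)\le C/\varepsilon$, and $Y_i$ is $C\varepsilon$-close to $(M,g_0)$. Replacing $\varepsilon$ by $\varepsilon/C$ gives the first assertion. For the second, let $\varepsilon=\varepsilon_i\to0$ slowly enough, so that in particular $C/\varepsilon_i\le A_i$, and take $Z_i=\emptyset$ for the finitely many remaining $i$.

\medskip
\textbf{Step 4. Proof of (2).} Now we use a single cell. Take a smooth $u:M\to[0,1]$ with $|du|\le1/\varepsilon$ which equals $1$ on $\bigcup_aB(x_a,2\varepsilon)$ and is supported in $\bigcup_aB(x_a,4\varepsilon)$. By \eqref{eq:balls},
\[
\int|du|\le\Vol(M\setminus E_i)/\varepsilon=o(1).
\]
So some regular superlevel set of $u$ contains $E_i$ and has boundary area $o(1)$. Repeat the construction with this cell, joining each point of its $\varepsilon$-dense set to some $x_a$ at $g_i$-distance less than $4\varepsilon$. The estimate \eqref{eq:graph} and the estimate for the measure are unchanged. In place of \eqref{eq:graph2} we have
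\[
d_{\widehat W}(x_p,x_q)\ge d_{g_i}(x_p,x_q)\ge d_F(p,q)-o(1).
\]
Apply Lemma \ref{lem:tubes}(2), and let $\varepsilon=\varepsilon_i\to0$ slowly. We obtain domains $Y_i=M\setminus Z_i$, with $\Vol(Z_i)\to0$ and $\Area(\partial Z_i)\to0$, and maps $Y_i\to M$ as in Lemma \ref{lem:AA} that push the volume measures to measures converging to $\vol_0$. So a subsequence converges to $(M,d,\vol_0)$ with $d\in\mathcal D$. This is a length space, being a Gromov-Hausdorff limit of length spaces.
\end{proof}

\section{A counterexample to stability with bounded area}\label{sec:counter}

In this section we prove Theorem \ref{thm:A}, so $(M,g_0)$ is any closed locally symmetric manifold of noncompact type and rank at least $2$. We shorten one direction along many parallel thin sheets. This distorts small rectangles in a way that is impossible in $(M,g_0)$, and $\partial Z$ must contribute a definite length near each rectangle to undo the distortion.

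\subsection{The metrics and their entropy}
Let $e_2\in\mathfrak a$ be the unit vector along a simple root. Since the rank is at least $2$, there is a unit vector $e_1\in\mathfrak a^+$ orthogonal to $e_2$. The numbers $\alpha=\langle\hat\rho,e_1\rangle$ and $\beta=\langle\hat\rho,e_2\rangle$ lie in $(0,1)$. The norm $F$ is even and invariant under the reflection in $e_2^\perp$. Together with \eqref{eq:chamber}, this gives
\[
F(e_1)=\alpha,\qquad F(t_1e_1+t_2e_2)\ge\alpha|t_1|+\beta|t_2|.
\]
Put $\kappa=\alpha\beta$. Then $(\alpha+\beta\kappa)^2-\alpha^2-\kappa^2=\kappa^2(1+\beta^2)>0$. Fix a small $\eta>0$ with
\begin{equation}\label{eq:violation}
(1-\eta)^2(\alpha+\beta\kappa)^2>(\alpha+\eta)^2+(1+\eta)^2\kappa^2.
\end{equation}

Choose coordinates $y_1,\dots,y_n$ on $M$ near the image of $o$, with $\partial_1=e_1$ and $\partial_2=e_2$ at that point. Let $F_o$ be the norm $F$ at $o$, viewed as a constant norm in the chart. Shrink the chart so that on it
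\[
F\ge(1-\eta)F_o,\qquad F(\partial_1)\le\alpha+\eta/2,\qquad|\partial_2|_{g_0}\le1+\eta.
\]
For large $\Lambda$, the metric $g'=(\alpha+\eta)^2dy_1^2+\Lambda\sum_{l\ge2}dy_l^2$ satisfies $g'\ge F^2$ on the chart.

Fix a closed coordinate cube $\Omega$ inside the chart, and call the hypersurfaces $\{y_2\in i^{-1}\mathbb Z\}$ \emph{sheets}. Let $\chi_i:M\to[0,1]$ be smooth, equal to $1$ on the parts of the sheets in $\Omega$, and supported in the chart within distance $i^{-2}$ of the sheets. Define
\[
g_i=(1-\chi_i)g_0+\chi_ig'.
\]
These metrics are uniformly bi-Lipschitz to $g_0$, and they equal $g_0$ outside sets of volume $o(1)$. So $\Vol(M,g_i)\to\Vol(M,g_0)$. Since $g_i\ge F^2$, Lemma \ref{lem:entropy} gives $h(g_i)\le h_0$.

Conversely, let $p,q\in X$ with $d_0(p,q)\le1$. Averaging the $g_i$-length over $g_0$-geodesics between small balls around $p$ and $q$ gives $d_{g_i}(p,q)\le d_0(p,q)+o(1)$, uniformly. By subdividing geodesics, $d_{g_i}\le(1+o(1))d_0+1$ on $X$. Hence $h(g_i)\to h_0$. Rescaling by factors tending to $1$ fixes the volume and only affects constants, so we keep working with $g_i$.

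\begin{remark}
The idea of placing short-cuts along a hypersurface, and of detouring around $\partial Z$ in two-dimensional slices, comes from \cite[Section 5]{Jang}. The metrics there shrink one factor and leave the other unchanged, so they fall below $F^2$ in some directions tangent to the hypersurface. We were not able to verify the entropy computation for those metrics, and we do not use it. Stretching the other directions by $\Lambda$ is what keeps $g_i\ge F^2$ here. The second assertion of Theorem \ref{thm:Jang} follows from Theorem \ref{thm:A}.
\end{remark}

\subsection{The boundary area must diverge}
Fix $L$ such that all $g_i$ are $L$-bi-Lipschitz to the Euclidean metric of the chart. A \emph{slice} is a coordinate plane on which $y_3,\dots,y_n$ are constant. Lengths and areas in a slice are Euclidean unless stated otherwise.

\begin{lemma}\label{lem:square}
There are $\delta,r_0>0$ such that the following holds for each $r\in(0,r_0)$ and all large $i$. Let $Z$ be a smooth subset with $d_{GH}((M\setminus Z,g_i),(M,g_0))\le\delta r$. Let $Q\subset\Omega$ be a coordinate square of side $3r$ in a slice transverse to $\partial Z$. If $Z$ covers at most half the area of $Q$, then $\partial Z\cap Q$ has length greater than $\delta r$.
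\end{lemma}

\begin{proof}
Suppose that the length is at most $\delta r$. Below, the constants in $O(\delta)$ do not depend on $r$, $i$, $Z$, or $Q$, and $o(1)$ refers to $i\to\infty$ with $r$ fixed, uniformly in $Z$ and $Q$.

Call a horizontal or vertical segment across $Q$ \emph{free} if it misses $\partial Z$, where horizontal means parallel to $\partial_1$. In each of the two directions, the coordinates of the segments that are not free form a set of measure at most $\delta r$. The union of the free segments is connected and covers more than half of $Q$, so it lies in $M\setminus Z$. Choose a rectangle bounded by free segments, at distance at least $r/2$ from $\partial Q$, of width $(1+O(\delta))r$ and height $(\kappa+O(\delta))r$. We estimate the distances between its corners in $(M\setminus Z,g_i)$.

\emph{Vertical sides.} Only a fraction $o(1)$ of a vertical side meets the support of $\chi_i$. So its $g_i$-length is at most $\big((1+\eta)\kappa+O(\delta)+o(1)\big)r$.

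\emph{Horizontal sides.} Slide a horizontal side along the two free vertical segments, by at most $1/i$, onto a sheet. The resulting segment $J$ has $g_i$-length $(\alpha+\eta+O(\delta))r$. The components of $\partial Z\cap Q$ that meet $J$ are too short to reach $\partial Q$, so they are closed curves. The endpoints of $J$ lie outside all of them, since they lie on free segments. Travel along $J$. On meeting one of these curves, follow it to its last intersection with $J$, and continue along $J$. We reach and leave each curve on its outer side, so the path stays in $M\setminus Z$. Each curve is used at most once, so the detours have total $g_i$-length at most $L\delta r$. Hence the two corners are at distance at most $\big(\alpha+\eta+O(\delta)+o(1)\big)r$.

\emph{Diagonals.} We have $g_i\ge F^2$, and for small $r_0$ a path that leaves the chart is too long to matter. So opposite corners are at distance at least $\big((1-\eta)(\alpha+\beta\kappa)-O(\delta)\big)r$.

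By the Gromov-Hausdorff bound, there are four points in $(M,g_0)$ whose distances $d_{12},\dots,d_{34}$ obey the same estimates. For small $r_0$ they lift isometrically to $X$. Since $X$ is a Hadamard manifold,
\[
d_{13}^2+d_{24}^2\le d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2.
\]
Dividing by $2r^2$, we get
\[
(1-\eta)^2(\alpha+\beta\kappa)^2\le(\alpha+\eta)^2+(1+\eta)^2\kappa^2+O(\delta)+o(1).
\]
For small $\delta$ and large $i$, this contradicts \eqref{eq:violation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $b$ be the side length of $\Omega$, and put $r=\varepsilon/\delta$. If $c$ is small, then $r<\min\{r_0,b/6\}$. In every slice of $\Omega$, take the same grid of at least $(b/6r)^2$ squares of side $3r$ with disjoint interiors. Give the family of all these squares the product of counting measure and Lebesgue measure in $y_3,\dots,y_n$. Its total measure is at least $b^n/(36r^2)$.

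Let $Z$ be as in the theorem. The squares of which $Z$ covers more than half have measure at most $L^n\Vol(Z,g_i)/(4r^2)$. This is at most $b^n/(72r^2)$ if $c$ is small. By Sard's theorem, almost every slice is transverse to $\partial Z$. So Lemma \ref{lem:square} applies to a family of squares of measure at least $b^n/(72r^2)$. The coarea formula on $\partial Z$ now gives
\[
L^{n-1}\Area(\partial Z,g_i)\ge\frac{b^n}{72r^2}\,\delta r=\frac{b^n\delta^2}{72\,\varepsilon}.
\]
Decreasing $c$ once more completes the proof.
\end{proof}

\end{document}
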